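\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Rz}{\mathcal R}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bfseries Doubly critical mixed-order equations:
short proofs of multiplicity and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

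\begin{abstract}
We give a short proof of the multiplicity theorem of Gloss, Marinho, Perera
and Ribeiro for
\[
\Delta_q^2u-\Delta_pu
=\lambda\frac{|u|^{r_\sigma-2}u}{|x|^\sigma}+|u|^{p^*-2}u+|u|^{q^{**}-2}u
\quad\text{in }\R^N,
\]
with $\lambda$ slightly below a minimax eigenvalue. The proof applies ordinary
Lusternik--Schnirelmann theory to the maximum of the energy along scaling
orbits. It needs no regularity theory, Pohozaev identity,
concentration--compactness principle or linking theorem. It works for all
$1<q<N/2$ and $1<p<q^*$, and so removes the restrictions $q<p^*$ and $p\ne q$.
Independently, we prove the local regularity theorem of the same authors by a
single iteration based on the mean value property of harmonic functions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{prob}
\Delta_q^2u-\Delta_pu
=\lambda\frac{|u|^{r_\sigma-2}u}{|x|^\sigma}
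+\tau_1|u|^{p^*-2}u+\tau_2|u|^{q^{**}-2}u\quad\text{in }\R^N.
\end{equation}
Here $\Delta_q^2u=\Delta(|\Delta u|^{q-2}\Delta u)$ and
$\Delta_pu=\dive(|\nabla u|^{p-2}\nabla u)$, the coefficients
$\tau_1,\tau_2\in\{0,1\}$ are not both zero, and
\begin{gather}
1<q<\frac N2,\qquad 1<p<q^*,\label{pq}\\
p<\sigma<2q,\qquad r_\sigma=\frac{pq+\sigma(q-p)}{2q-p}.\label{sigma}
\end{gather}
We write $\ell^*=N\ell/(N-\ell)$, $q^{**}=Nq/(N-2q)$ and
$\ell'=\ell/(\ell-1)$. Condition \eqref{pq} implies $N\ge3$, $p<2q<N$ and
$p^*<q^{**}$.

\medskip

For the Brezis--Nirenberg problem, Cerami, Fortunato and Struwe \cite{CFS}
found $m$ pairs of solutions when the parameter lies slightly below an
eigenvalue of multiplicity $m$. Mercuri and Perera \cite{MP} built a critical
point theory in which such results can be proved for operators that are
homogeneous only with respect to a scaling. Gloss, Marinho, Perera and Ribeiro
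\cite{GMPR} identified the scaling of \eqref{prob} and obtained the
corresponding multiplicity theorem.

Their proof has four main parts: a pseudo-index linking theorem from
\cite{MP}, a concentration--compactness analysis, a Pohozaev identity, and a
regularity theory that justifies this identity. The identity is used twice. It
identifies certain minimax values as eigenvalues, and it shows that the weak
limit of a Palais--Smale sequence has nonnegative energy.

Two later papers reduce the need for regularity in scaled problems. Perera
\cite{P} removed the first use of the identity, by means of an augmented
functional in the sense of Jeanjean \cite{J}, a deformation lemma of Ikoma
\cite{Ik} and the piercing property of the cohomological index. That paper
treats the eigenvalue problem only. Perera and Sportelli \cite{PSp} derived a
Pohozaev identity for mixed fractional operators from convexity, under a
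condition that excludes unweighted critical powers. The argument given here
avoids all four parts of the proof in \cite{GMPR}.

\medskip

To state the result, let $\W=D^{1,p}(\R^N)\cap D^{2,q}(\R^N)$, with norm
$\|u\|=\|\nabla u\|_p+\|\Delta u\|_q$, and set
\begin{align*}
I(u)&=\frac1q\|\Delta u\|_q^q+\frac1p\|\nabla u\|_p^p,&
J(u)&=\frac1{r_\sigma}\int_{\R^N}\frac{|u|^{r_\sigma}}{|x|^\sigma}\,dx,\\
P(u)&=\frac{\tau_1}{p^*}\|u\|_{p^*}^{p^*},&
Q(u)&=\frac{\tau_2}{q^{**}}\|u\|_{q^{**}}^{q^{**}}.
\end{align*}
The energy of \eqref{prob} is $\Phi=I-\lambda J-P-Q$. Let
$\M=\{u\in\W:I(u)=1\}$, and let $\F_k$ be the family of symmetric subsets of
$\M$ whose $\mathbb Z_2$-cohomological index is at least $k$. The minimax
eigenvalues of \cite{GMPR} are
\begin{equation}\label{lambdak}
\lambda_k=\inf_{M\in\F_k}\,\sup_{u\in M}\frac1{J(u)},\qquad k\ge1.
\end{equation}
For a Carath\'eodory function $f$, a weak solution of
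\begin{equation}\label{general}
\Delta_q^2u-\Delta_pu=f(x,u)\quad\text{in }\R^N
\end{equation}
is a function $u\in\W$ with $f(\cdot,u)\in L^1_{\rm loc}(\R^N)$ that satisfies
the equation in the sense of distributions. Critical points of $\Phi$ are weak
solutions of \eqref{prob}.

\begin{theorem}\label{thm:main}
Let \eqref{pq} and \eqref{sigma} hold, and let $k,m\ge1$ be such that
$\lambda_k=\dots=\lambda_{k+m-1}$. There is $\delta_k>0$ with the following
property. If $\lambda_k-\delta_k<\lambda<\lambda_k$, then \eqref{prob} has at
least $m$ distinct pairs $\pm u$ of nontrivial weak solutions with
\[
0<\Phi(u)\le1-\frac{\lambda}{\lambda_k}.
\]
\end{theorem}

The case $\tau_1=\tau_2=1$, $p\ne q$, $q<p^*$ gives \cite[Theorem 1.1]{GMPR}.
The case $\tau_1=0$, $q>p^*$ gives \cite[Theorem 1.2]{GMPR}.
Theorem~\ref{thm:main} also shows that both critical terms can be kept when
$q>p^*$, contrary to the expectation expressed in \cite{GMPR}.

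\medskip

The proof has two ingredients. The first is the functional
\[
E(u)=\max_{t\ge0}\Phi(u_t),\qquad u\in\W\setminus\{0\},
\]
where $u_t$ is the scaling. Although $t\mapsto u_t$ need not be differentiable,
$E$ is of class $C^1$, and its critical points at positive levels are
rescalings of solutions. We deform in the whole space and only afterwards
project onto $\M$. The projection does not change $E$, and only its continuity
is used. Thus there is no Lagrange multiplier to be eliminated by a Pohozaev
identity. Moreover, the value of $E$ bounds the critical terms at the point
where the maximum is attained, so compactness is needed only for sequences on
which these terms are small.

The second ingredient is Lemma~\ref{lem:mono}. It bounds the critical norms of
$u_j-u$ in terms of $(I'(u_j)-I'(u))(u_j-u)$ without pointwise convergence of
any derivative, and it replaces the concentration--compactness analysis.

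Maximizing along fibers is the classical device of the Nehari method; see
Szulkin and Weth \cite{SW}. Perera and Silva \cite{PSi} introduced a Nehari
manifold along scaling orbits, and Hajaiej and Perera \cite[Section 3.1]{HP} use
the maximum along such orbits to estimate linking levels. The closest
antecedent of the first ingredient is \cite[Remark 1.3]{P}. It points out that
the free critical points of the invariant quotient $I/J$ are the eigenfunctions
satisfying the Pohozaev identity, and that a minimax theory for this quotient
would need a deformation lemma. Proposition~\ref{prop:LS} shows that the
standard one suffices. The truncation in Lemma~\ref{lem:mono} is in the spirit
of the proof of the Brezis--Lieb lemma \cite{BL}.

\medskip

Although Theorem~\ref{thm:main} no longer depends on it, we also give a short
proof of the regularity result \cite[Theorem 1.3]{GMPR}. Let
$\Omega\subset\R^N$ be open, and suppose that on each bounded domain
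$\Omega'\Subset\Omega$,
\begin{equation}\tag{$f_0$}\label{f0}
|f(x,t)|\le C_{\Omega'}\bigl(1+|t|^{q^{**}-1}\bigr)
\quad\text{for a.e. }x\in\Omega'\text{ and all }t\in\R.
\end{equation}

\begin{theorem}\label{thm:reg}
Let \eqref{pq} and \eqref{f0} hold, let $u$ be a weak solution of
\eqref{general}, and put $w=|\Delta u|^{q-2}\Delta u$. Then
\[
u\in W^{2,m}_{\rm loc}(\Omega),\qquad w\in W^{1,m}_{\rm loc}(\Omega)
\qquad\text{for all }1\le m<\infty.
\]
In particular, $u\in C^{1,\nu}_{\rm loc}(\Omega)$ and
$w\in C^{0,\nu}_{\rm loc}(\Omega)$ for all $\nu\in(0,1)$.
\end{theorem}

As in \cite{GMPR}, we regard \eqref{general} as a second-order system for
$(u,w)$. We then compare $u$ and $w$ with harmonic functions on shrinking
balls, in the manner of Morrey and Campanato (see \cite{G}). One induction
shows that $w$ is locally bounded, and the rest is linear theory. This takes
the place of the nonlinear potentials, the lifting lemma and the bootstrap of
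\cite{GMPR}.

\medskip

The plan is as follows. Section~\ref{sec:emb} contains the weighted embedding.
Section~\ref{sec:scaling} presents the scaling and a minimax principle for
invariant functionals. Section~\ref{sec:comp} gives two compactness lemmas, and
Section~\ref{sec:crit} completes the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:reg} is proved in Section~\ref{sec:reg}, which is independent
of Sections~\ref{sec:scaling}--\ref{sec:crit}. Apart from classical
inequalities and functional analysis, we quote only the basic properties of the
index and the quantitative deformation lemma.

\section{Embedding results}\label{sec:emb}

The spaces $D^{1,p}(\R^N)\subset L^{p^*}(\R^N)$ and
$D^{2,q}(\R^N)\subset L^{q^{**}}(\R^N)$ are the completions of
$C_c^\infty(\R^N)$ under the norms $\|\nabla u\|_p$ and $\|\Delta u\|_q$. The
second norm is equivalent to $\|D^2u\|_q$. The space $\W$ is reflexive, and by
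Rellich's theorem it embeds compactly in $L^\ell(B_R)$ for $\ell<q^{**}$.

For $n=1,2$, define
\[
\Rz_ng(x)=\frac1{|S^{N-1}|}\int_{\R^N}\frac{|g(y)|}{|x-y|^{N-n}}\,dy.
\]
The Hardy--Littlewood--Sobolev inequality \cite[Chapter V]{S} states that
\begin{equation}\label{HLS}
\|\Rz_ng\|_\ell\le C\|g\|_a
\qquad\text{if }1<a<\ell<\infty\text{ and }\frac1a=\frac1\ell+\frac nN.
\end{equation}
The fundamental solution $\Gamma$ of $\Delta$ satisfies $|\Gamma*g|\le\Rz_2g$
and $|\nabla\Gamma*g|\le\Rz_1g$. For a test function $v$ we have
$v=\Gamma*\Delta v=\sum_i\partial_i\Gamma*\partial_iv$. By density and
\eqref{HLS}, every $v\in\W$ therefore satisfies
\begin{equation}\label{pointwise}
|v|\le\Rz_1(\nabla v),\qquad |v|\le\Rz_2(\Delta v)\qquad\text{a.e. in }\R^N.
\end{equation}

The next lemma is known from \cite{GMPR}. We include a direct proof; a similar
splitting is used in \cite{PSp}.

\begin{lemma}\label{lem:emb}
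We have $r_\sigma>1$, and $\W$ embeds compactly in
$L^{r_\sigma}(\R^N,|x|^{-\sigma}dx)$. Hence $J\in C^1(\W)$, and $u_j\weak u$ in
$\W$ implies $J(u_j)\to J(u)$ and $J'(u_j)(u_j-u)\to0$.
\end{lemma}

\begin{proof}
Write $\sigma=(1-\vartheta)p+2\vartheta q$ with $0<\vartheta<1$. Then
$r:=r_\sigma=(1-\vartheta)p+\vartheta q>1$, and
\[
\ell:=\frac{Nr}{N-\sigma}
=\frac{(1-\vartheta)Np+\vartheta Nq}{(1-\vartheta)(N-p)+\vartheta(N-2q)}
\in(p^*,q^{**}).
\]
Choose $\max\{r,p^*\}<\ell_1<\ell<\ell_2<q^{**}$. Since $(\ell/r)'=N/\sigma$,
the weight $|x|^{-\sigma}$ belongs to $L^{(\ell_2/r)'}(B_R)$ and to
$L^{(\ell_1/r)'}(\R^N\setminus B_R)$. H\"older's inequality gives
\[
\int_{\R^N}\frac{|v|^r}{|x|^\sigma}\,dx
\le C_R\|v\|_{L^{\ell_2}(B_R)}^r+\eps_R\|v\|_{\ell_1}^r,
\]
where $\eps_R\to0$ as $R\to\infty$. The lemma follows, because $\W$ embeds
compactly in $L^{\ell_2}(B_R)$ and continuously in $L^{\ell_1}(\R^N)$.
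\end{proof}

\section{Scaling and invariant functionals}\label{sec:scaling}

\subsection{The scaling}

We use the scaling of \cite{GMPR}, reparametrized so that one formula covers
all $p$ and $q$. Put $s=pq+N(q-p)$, which is positive because $p<q^*$, and
define
\[
u_t(x)=t^{(2q-p)/s}\,u\bigl(t^{(p-q)/s}x\bigr)\quad\text{for }t>0,
\qquad u_0=0.
\]
The map $u\mapsto u_t$ is linear, and $(u_t)_{t'}=u_{tt'}$. A change of
variables gives
\begin{gather}
\|\nabla u_t\|_p^p=t\|\nabla u\|_p^p,\qquad
\|\Delta u_t\|_q^q=t\|\Delta u\|_q^q,\qquad J(u_t)=tJ(u),\label{scale1}\\
P(u_t)=t^\alpha P(u),\qquad Q(u_t)=t^\beta Q(u),\label{scale2}
\end{gather}
where $\alpha=N/(N-p)$ and $\beta=N/(N-2q)$, so that $1<\alpha<\beta$.
Dilations act continuously on $L^p$ and $L^q$, so $(u,t)\mapsto u_t$ is
continuous on $\W\times(0,\infty)$. Consequently
\[
\pi:\W\setminus\{0\}\to\M,\qquad\pi(u)=u_{1/I(u)},
\]
is odd and continuous.

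\subsection{Minimax values of invariant functionals}

The cohomological index $i$ of Fadell and Rabinowitz \cite{FR} is defined on
symmetric subsets of $\W\setminus\{0\}$. We need the following properties (see
also \cite[Proposition 2.12]{PAO}):
\begin{itemize}
\item[$(i_1)$] $i(A)=0$ if and only if $A=\emptyset$, and the unit sphere of a
$k$-dimensional subspace has index $k$;
\item[$(i_2)$] $i(A)\le i(B)$ if there is an odd continuous map $A\to B$;
\item[$(i_3)$] a closed set $A$ has a closed symmetric neighborhood of index
$i(A)$;
\item[$(i_4)$] $i(A\cup B)\le i(A)+i(B)$ if $A$ and $B$ are closed.
\end{itemize}
By $(i_1)$ and $(i_2)$, finite sets have index at most $1$, and $\pi$ maps the
unit sphere of a $k$-dimensional subspace onto a compact member of $\F_k$.
Since $J$ is positive and bounded on $\M$, it follows that
$0<\lambda_k<\infty$.

We also need the quantitative deformation lemma for even functionals.

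\begin{lemma}[{\cite[Lemmas 2.3 and 3.1]{W}}]\label{lem:def}
Let $\varphi\in C^1(\W)$ be even, let $S\subset\W$ be symmetric, and let
$c\in\R$ and $\eps,\delta>0$. Suppose that $\|\varphi'(u)\|\ge8\eps/\delta$
whenever $\dist(u,S)\le2\delta$ and $|\varphi(u)-c|\le2\eps$. Then there is an
odd continuous map $\eta:\W\to\W$ such that $\|\eta(u)-u\|\le\delta$ for all
$u$, and $\varphi(\eta(u))\le c-\eps$ for all $u\in S$ with
$\varphi(u)\le c+\eps$.
\end{lemma}

\begin{definition}
A functional $E\in C^1(\W\setminus\{0\})$ is \emph{invariant} if it is even and
$E(u_t)=E(u)$ for all $u\ne0$ and $t>0$. It satisfies \emph{condition $(C)_c$}
if every sequence with
\[
I(u_j)\to1,\qquad E(u_j)\to c,\qquad E'(u_j)\to0\ \text{in }\W^*
\]
has a convergent subsequence.
\end{definition}

\begin{proposition}\label{prop:LS}
Let $E$ be invariant, and set $c_n=\inf_{M\in\F_n}\sup_ME$. Suppose that
$c_k,\dots,c_{k+m-1}$ are finite and that $(C)_c$ holds at each of these
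levels. Then $\M$ contains $m$ distinct pairs $\pm u$ with $E'(u)=0$ in $\W^*$
and $c_k\le E(u)\le c_{k+m-1}$.
\end{proposition}

\begin{proof}
Suppose that $c=c_n=\dots=c_{n+l-1}$ is one of these levels, and let
\[
K=\{u\in\M:E(u)=c,\ E'(u)=0\}.
\]
It suffices to show that $i(K)\ge l$. Indeed, $K$ is then nonempty, and it is
infinite if $l\ge2$.

Let $U$ be a closed symmetric neighborhood of $K$ in $\M$ with $i(U)=i(K)$,
taking $U=\emptyset$ if $K=\emptyset$. The closure $S$ of $\M\setminus U$ does
not meet $K$. For small $\delta\in(0,1)$ we have $I>1/2$ within distance
$2\delta$ of $\M$, and
\[
\|E'(u)\|\ge\delta\qquad\text{whenever }\dist(u,S)\le2\delta
\text{ and }|E(u)-c|\le\delta.
\]
The first assertion holds because $I$ is uniformly continuous on bounded sets.
If the second failed along a sequence $\delta\to0$, then $(C)_c$ would produce
a point of $S\cap K$.

Apply Lemma~\ref{lem:def} with $\eps=\delta^2/8$ to $\varphi=\zeta(I)E$, where
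$\zeta$ is smooth, vanishes near $0$ and equals $1$ on $[1/2,\infty)$. Write
$E^a=\{u\in\M:E(u)\le a\}$. Since $E\circ\pi=E$, the odd continuous map
$\pi\circ\eta$ sends $E^{c+\eps}\cap S$ into $E^{c-\eps}$. The definition of
the minimax values gives $i(E^{c+\eps})\ge n+l-1$ and $i(E^{c-\eps})\le n-1$.
Hence
\[
n+l-1\le i(E^{c+\eps}\cap S)+i(U)\le n-1+i(K).\qedhere
\]
\end{proof}

\section{Compactness tools}\label{sec:comp}

In this section $C$ denotes constants that depend only on $N$, $p$ and $q$.

\begin{lemma}\label{lem:mono}
Let $u_j\to u$ weakly in $\W$ and almost everywhere. Put $v_j=u_j-u$ and
$D_j=(I'(u_j)-I'(u))v_j$. Then $D_j\ge0$ and
\begin{equation}\label{key}
\|v_j\|_{p^*}^p+\|v_j\|_{q^{**}}^q\le CD_j+o(1).
\end{equation}
If $D_j\to0$, then $u_j\to u$ in $\W$.
\end{lemma}

\begin{proof}
For vectors $a,b$ and $\ell\in\{p,q\}$, the Cauchy--Schwarz inequality gives
\[
d_\ell(a,b):=\bigl(|a|^{\ell-2}a-|b|^{\ell-2}b\bigr)\cdot(a-b)
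\ge\bigl(|a|^{\ell-1}-|b|^{\ell-1}\bigr)\bigl(|a|-|b|\bigr)\ge0.
\]
If $|a|\ge2|b|$, then $d_\ell(a,b)\ge\frac12(1-2^{1-\ell})|a|^\ell$ and
$|a-b|\le2|a|$. Otherwise $|a-b|\le3|b|$. In both cases,
\begin{equation}\label{elem}
|a-b|\le3|b|+C\,d_\ell(a,b)^{1/\ell}.
\end{equation}
Let $g_j=d_q(\Delta u_j,\Delta u)^{1/q}$ and
$h_j=d_p(\nabla u_j,\nabla u)^{1/p}$, so that $D_j=\|g_j\|_q^q+\|h_j\|_p^p$.
By \eqref{pointwise} and \eqref{elem}, we have $|v_j|\le G+C\Rz_2g_j$, where
$G=3\Rz_2(\Delta u)\in L^{q^{**}}(\R^N)$ does not depend on $j$. Therefore
\[
|v_j|\le\min\{|v_j|,G\}+C\Rz_2g_j.
\]
The first term tends to zero in $L^{q^{**}}$ by dominated convergence. So
\eqref{HLS} gives $\|v_j\|_{q^{**}}\le C\|g_j\|_q+o(1)$. The same argument with
$G=3\Rz_1(\nabla u)\in L^{p^*}(\R^N)$ gives
$\|v_j\|_{p^*}\le C\|h_j\|_p+o(1)$. This proves \eqref{key}.

By H\"older's inequality,
\[
D_j\ge d_q\bigl(\|\Delta u_j\|_q,\|\Delta u\|_q\bigr)
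+d_p\bigl(\|\nabla u_j\|_p,\|\nabla u\|_p\bigr).
\]
Thus $D_j\to0$ implies $\|\Delta u_j\|_q\to\|\Delta u\|_q$ and
$\|\nabla u_j\|_p\to\|\nabla u\|_p$. Strong convergence follows from the
uniform convexity of $L^q$ and $L^p$.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\eps_0=\eps_0(N,p,q)\in(0,1]$ such that every bounded sequence in
$\W$ with $\Phi'(u_j)\to0$ and $P(u_j)+Q(u_j)\le\eps_0$ has a convergent
subsequence.
\end{lemma}

\begin{proof}
Pass to a subsequence that converges weakly and almost everywhere to some $u$,
and keep the notation of Lemma~\ref{lem:mono}. The quantities $\Phi'(u_j)v_j$,
$J'(u_j)v_j$ and $I'(u)v_j$ tend to zero, so
\[
D_j=P'(u_j)v_j+Q'(u_j)v_j+o(1).
\]
For $\ell\in\{p^*,q^{**}\}$, the functions $|v_j|$ are bounded in $L^\ell$ and
tend to zero almost everywhere. Hence they tend to zero weakly, and
\[
\int_{\R^N}|u_j|^{\ell-1}|v_j|\,dx
\le C\|v_j\|_\ell^\ell+C\int_{\R^N}|u|^{\ell-1}|v_j|\,dx
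=C\|v_j\|_\ell^\ell+o(1).
\]
Thus $D_j\le C(P(v_j)+Q(v_j))+o(1)$. By Fatou's lemma $P(u)+Q(u)\le\eps_0$, and
so $P(v_j)+Q(v_j)\le C\eps_0$. Using \eqref{key} and $p<2q$, we obtain
\begin{align*}
D_j&\le CP(v_j)^{p/N}\|v_j\|_{p^*}^p+CQ(v_j)^{2q/N}\|v_j\|_{q^{**}}^q+o(1)\\
&\le C\eps_0^{p/N}D_j+o(1).
\end{align*}
Choose $\eps_0$ with $C\eps_0^{p/N}\le1/2$. Then $D_j\to0$, and $u_j\to u$ by
Lemma~\ref{lem:mono}.
\end{proof}

\section{The critical problem}\label{sec:crit}

Fix $k\ge1$, let $0<\lambda<\lambda_k$, and put $H=I-\lambda J$. By
\eqref{scale1} and \eqref{scale2},
\begin{equation}\label{fiber}
\phi(t,u):=\Phi(u_t)=tH(u)-t^\alpha P(u)-t^\beta Q(u).
\end{equation}
Let $u\ne0$, so that $P(u)+Q(u)>0$. Then $\phi(\cdot,u)$ has a unique maximum
point $t(u)$ on $[0,\infty)$, namely the solution of
\begin{equation}\label{tu}
\alpha t^{\alpha-1}P(u)+\beta t^{\beta-1}Q(u)=H(u)^+.
\end{equation}
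The left-hand side is continuous in $(t,u)$ and increases strictly from $0$ to
$\infty$ with $t$, so $t(u)$ is continuous in $u$. Define
$E(u)=\phi(t(u),u)=\max_{t\ge0}\Phi(u_t)$, and note that
\begin{equation}\label{Eupper}
0\le E(u)\le t(u)H(u)^+\le t(u)I(u).
\end{equation}

\begin{lemma}\label{lem:E}
The functional $E$ belongs to $C^1(\W\setminus\{0\})$ and is invariant. With
$t=t(u)$ and $z=u_t$,
\begin{gather}
E'(u)v=\Phi'(z)v_t\quad\text{for all }v\in\W,\label{dE}\\
E(u)=\Phi(z)=(\alpha-1)P(z)+(\beta-1)Q(z).\label{level}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{fiber}, the partial derivative $\partial_u\phi$ is continuous from
$[0,\infty)\times\W$ to $\W^*$. For small $v$ and $\bar t=t(u+v)$, maximality
gives
\[
\phi(t,u+v)-\phi(t,u)\le E(u+v)-E(u)\le\phi(\bar t,u+v)-\phi(\bar t,u).
\]
Since $\bar t\to t$ as $v\to0$, the mean value theorem shows that both outer
terms equal $\partial_u\phi(t,u)v+o(\|v\|)$. Hence
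$E'(u)=\partial_u\phi(t(u),u)$, which is continuous in $u$. This formula is
\eqref{dE}, because $v\mapsto v_t$ is linear and bounded. Invariance is clear
from the definition of $E$. Finally, multiplying \eqref{tu} by $t$ gives
$tH(u)=\alpha P(z)+\beta Q(z)$, and \eqref{level} follows.
\end{proof}

\begin{lemma}\label{lem:t}
There is $\kappa\in(0,1)$, independent of $\lambda\in(0,\lambda_k)$, such that
$t(u)<1$ for every $u\in\M$ with $H(u)<\kappa$ or $E(u)<\kappa$.
\end{lemma}

\begin{proof}
A sequence in $\M$ along which $P+Q\to0$ tends weakly to zero, so $J\to0$ along
it by Lemma~\ref{lem:emb}. Hence there is $\kappa_0\in(0,1/2]$ such that
$\lambda_kJ\le1/2$ at all points of $\M$ where $P+Q<\kappa_0$. It follows that
\[
\max\{H,P+Q\}\ge\kappa_0\quad\text{on }\M.
\]
Let $u\in\M$ and $t(u)\ge1$. Then \eqref{tu} gives $H(u)\ge\alpha(P(u)+Q(u))$.
Therefore $H(u)\ge\kappa_0$ and $E(u)\ge\Phi(u)\ge(1-1/\alpha)H(u)$. So we may
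take $\kappa=(1-1/\alpha)\kappa_0$.
\end{proof}

\begin{lemma}\label{lem:C}
The functional $E$ satisfies $(C)_c$ for
$0<c<c_*:=\min\{\kappa,(\alpha-1)\eps_0\}$.
\end{lemma}

\begin{proof}
Let $I(u_j)\to1$, $E(u_j)\to c$ and $E'(u_j)\to0$. Put $t_j=t(u_j)$ and
$z_j=(u_j)_{t_j}$. For large $j$ we have $E(\pi(u_j))=E(u_j)<c_*$, so
\eqref{Eupper} and Lemma~\ref{lem:t} give
\[
E(u_j)\le t_jI(u_j)=t(\pi(u_j))<1.
\]
We may thus assume that $t_j\to t\in[c,1]$. Then $(z_j)$ is bounded. Since
$\Phi'(z_j)v=E'(u_j)v_{1/t_j}$ by \eqref{dE}, we get $\Phi'(z_j)\to0$ from
\eqref{scale1}. By \eqref{level}, $P(z_j)+Q(z_j)\le\eps_0$ for large $j$.
Lemma~\ref{lem:small} provides a convergent subsequence of $(z_j)$, and
$u_j=(z_j)_{1/t_j}$ converges along it.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take $\delta_k=c_*\lambda_k$ and let $\lambda\in(\lambda_k-\delta_k,\lambda_k)$.
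Then $\lambda>0$ and $1-\lambda/\lambda_k<c_*$. We compare the values
$c_n=\inf_{M\in\F_n}\sup_ME$ directly with \eqref{lambdak}.

Fix $\mu\in(\lambda,\lambda_k)$. Every $M\in\F_k$ contains a point $u$ with
$J(u)<1/\mu$, that is, $H(u)>1-\lambda/\mu$. If $L$ is an upper bound for $P$
and $Q$ on $\M$, then \eqref{fiber} gives
\[
c_k\ge\max_{t\ge0}\bigl[(1-\lambda/\mu)t-Lt^\alpha-Lt^\beta\bigr]>0.
\]

Next let $\mu>\lambda_k=\lambda_{k+m-1}$ satisfy $1-\lambda/\mu<\kappa$. There
is $M\in\F_{k+m-1}$ on which $J>1/\mu$, that is, $H<1-\lambda/\mu$. By
Lemma~\ref{lem:t} and \eqref{Eupper}, we have $E\le1-\lambda/\mu$ on $M$.
Letting $\mu\searrow\lambda_k$, we arrive at
\[
0<c_k\le\dots\le c_{k+m-1}\le1-\frac\lambda{\lambda_k}<c_*.
\]

By Lemma~\ref{lem:C} and Proposition~\ref{prop:LS}, there are $m$ distinct
pairs $\pm u\in\M$ with $E'(u)=0$ and $0<E(u)\le1-\lambda/\lambda_k$. For each
of them $t(u)>0$, by \eqref{Eupper}. By Lemma~\ref{lem:E}, the function
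$z=u_{t(u)}$ satisfies $\Phi'(z)=0$ and $\Phi(z)=E(u)$. The pairs $\pm z$ are
distinct because $\pi(z)=u$.
\end{proof}

\begin{remark}
The proof uses only the definition of the numbers $\lambda_k$. That they are
eigenvalues, as shown in \cite{GMPR,P}, follows from Proposition~\ref{prop:LS}
with $E=I/J$. Indeed, $E'=(I'-EJ')/J$. So, for $c>0$, a sequence as in $(C)_c$
has a subsequence with $D_j\to0$ by Lemma~\ref{lem:emb}, and this subsequence
converges by Lemma~\ref{lem:mono}.
\end{remark}

\begin{remark}
The number $c_*$ is not the explicit Palais--Smale threshold computed in
\cite{GMPR}, and we do not try to optimize it. The theorems of \cite{GMPR},
like Theorem~\ref{thm:main}, assert only that some $\delta_k>0$ exists.
\end{remark}

\section{Local regularity}\label{sec:reg}

Set $a=(q^*)'$ and $b=(q^{**})'$, so that
\begin{equation}\label{ab}
\frac1a=\frac1{q'}+\frac1N,\qquad\frac1b=\frac1{q'}+\frac2N,\qquad
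(p-1)a<q^*,\qquad(q^{**}-1)b=q^{**}.
\end{equation}
We consider functions $u\in W^{2,q}(B_2)$ that satisfy, in the sense of
distributions,
\begin{equation}\label{system}
\Delta w=\dive F+g\quad\text{in }B_2,\qquad w=|\Delta u|^{q-2}\Delta u,
\end{equation}
with $F\in L^a(B_2,\R^N)$ and $g\in L^b(B_2)$. For a ball $B\subset B_2$ put
\begin{equation}\label{potentials}
u_B=\Gamma*(\chi_B\Delta u),\qquad
w_B=\dive\bigl(\Gamma*(\chi_BF)\bigr)+\Gamma*(\chi_Bg).
\end{equation}
By Weyl's lemma, $u-u_B$ and $w-w_B$ are harmonic in $B$. For a given center
$y\in B_1$ and $0<\rho\le1$, we write
\begin{gather*}
[v]_{\ell,\rho}=\Bigl(\frac1{|B_\rho|}\int_{B_\rho(y)}|v|^\ell\,dx\Bigr)^{1/\ell},\\
X(\rho)=[u]_{q^{**},\rho}+[\nabla u]_{q^*,\rho},\qquad
Z(\rho)=[F]_{a,\rho}+[g]_{b,\rho}.
\end{gather*}

\begin{lemma}\label{lem:step}
For $y\in B_1$, $0<\rho\le1$ and $0<\theta\le1/2$,
\begin{align*}
X(\theta\rho)&\le C_0X(\rho)+C_\theta[\Delta u]_{q,\rho},\\
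{}[\Delta u]_{q,\theta\rho}
&\le C_0[\Delta u]_{q,\rho}+C_\theta\bigl(\rho Z(\rho)\bigr)^{1/(q-1)},
\end{align*}
where $C_0$ depends only on $N,q$, and $C_\theta$ only on $N,q,\theta$.
\end{lemma}

\begin{proof}
Let $B=B_\rho(y)$. If $v-z$ is harmonic in $B$, the mean value property gives
$|v-z|\le2^N[v-z]_{\ell,\rho}$ on $B_{\rho/2}(y)$ for every $\ell\ge1$. Hence
\begin{equation}\label{comparison}
[v]_{\ell,\theta\rho}\le2^N[v]_{\ell,\rho}+(2^N+\theta^{-N})[z]_{\ell,\rho}.
\end{equation}
By \eqref{HLS} and \eqref{ab},
\begin{gather*}
[u_B]_{q^{**},\rho}\le C\rho^2[\Delta u]_{q,\rho},\qquad
[\nabla u_B]_{q^*,\rho}\le C\rho[\Delta u]_{q,\rho},\\
{}[w_B]_{q',\rho}\le C\rho[F]_{a,\rho}+C\rho^2[g]_{b,\rho}\le C\rho Z(\rho).
\end{gather*}
The first assertion follows from \eqref{comparison} with
$(v,z,\ell)=(u,u_B,q^{**})$ and $(\nabla u,\nabla u_B,q^*)$. For the second,
take $(v,z,\ell)=(w,w_B,q')$, note that
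$[w]_{q',\rho}=[\Delta u]_{q,\rho}^{q-1}$, and raise the resulting inequality
to the power $1/(q-1)$.
\end{proof}

\begin{lemma}\label{lem:epsreg}
There is $\delta=\delta(N,p,q)>0$ such that $w\in L^\infty(B_{1/4})$ whenever
\eqref{system} holds with
\begin{gather}
|F|\le\delta|\nabla u|^{p-1},\qquad
|g|\le\delta\bigl(1+|u|^{q^{**}-1}\bigr)\qquad\text{a.e. in }B_2,
\label{smalldata}\\
\|u\|_{L^{q^{**}}(B_2)}+\|\nabla u\|_{L^{q^*}(B_2)}
+\|\Delta u\|_{L^q(B_2)}\le\delta.\label{smallnorm}
\end{gather}
\end{lemma}

\begin{proof}
Let $\gamma=1/(2q^{**}-2)$, and fix $\theta\in(0,1/2]$ with
$\theta^{-\gamma}\ge C_0+2$. Let $y\in B_1$ and
$Y(\rho)=X(\rho)+C_\theta[\Delta u]_{q,\rho}$. Lemma~\ref{lem:step} gives
\begin{equation}\label{recursion}
Y(\theta\rho)\le(C_0+1)Y(\rho)+C_\theta^2\bigl(\rho Z(\rho)\bigr)^{1/(q-1)}.
\end{equation}
Choose $\delta$, independently of $y$, so small that
$C_\theta^2(3\delta)^{1/(q-1)}\le1$ and that \eqref{smallnorm} implies
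$Y(1)\le1$.

Suppose that $Y(\rho)\le\rho^{-\gamma}$ for some $\rho\le1$. By
\eqref{smalldata}, \eqref{ab} and H\"older's inequality, and since $p<q^{**}$,
\begin{equation}\label{Zbound}
Z(\rho)\le\delta\bigl(Y(\rho)^{p-1}+1+Y(\rho)^{q^{**}-1}\bigr)
\le3\delta\rho^{-1/2}.
\end{equation}
Then \eqref{recursion} gives
$Y(\theta\rho)\le(C_0+1)\rho^{-\gamma}+1\le(\theta\rho)^{-\gamma}$. By
induction, \eqref{Zbound} holds for all $\rho=\theta^n$, $n\ge0$. Splitting
$B_1(y)$ into annuli, we obtain
\[
\int_{B_1(y)}\frac{|F|+|g|}{|x-y|^{N-1}}\,dx
\le C\sum_{n\ge0}\theta^nZ(\theta^n)\le C\sum_{n\ge0}\theta^{n/2},
\]
with $C$ independent of $y$. Take $B=B_{1/2}$. For $y\in B$ we have
$B\subset B_1(y)$, so the integral above bounds a constant multiple of
$|w_B(y)|$. Thus $w_B$ is bounded in $B$, while the harmonic function $w-w_B$
is bounded in $B_{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
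\textbf{Step 1:} $w\in L^\infty_{\rm loc}(\Omega)$.

Fix a ball $\Omega'\Subset\Omega$ with center $x_0$. For $\eps>0$ and $R>0$
with $B_{2R}(x_0)\subset\Omega'$, put
\[
A=\eps R^{-N/q^{**}},\qquad\tilde u(x)=A^{-1}u(x_0+Rx).
\]
Then $\tilde u$ satisfies \eqref{system} with
\[
F=A^{p-q}R^{2q-p}|\nabla\tilde u|^{p-2}\nabla\tilde u,\qquad
g=A^{1-q}R^{2q}f(x_0+Rx,A\tilde u).
\]
Recall that $s=pq+N(q-p)>0$. By \eqref{f0},
\[
|F|=\eps^{p-q}R^{s/q}|\nabla\tilde u|^{p-1},\qquad
|g|\le C_{\Omega'}\bigl(A^{1-q}R^{2q}
+\eps^{q^{**}-q}|\tilde u|^{q^{**}-1}\bigr).
\]
The left-hand side of \eqref{smallnorm} for $\tilde u$ equals
\[
\eps^{-1}\bigl(\|u\|_{L^{q^{**}}(B_{2R}(x_0))}
+\|\nabla u\|_{L^{q^*}(B_{2R}(x_0))}+\|\Delta u\|_{L^q(B_{2R}(x_0))}\bigr).
\]
First fix $\eps$ with $C_{\Omega'}\eps^{q^{**}-q}\le\delta$. As $R\to0$, the
last display tends to zero, and so do $R^{s/q}$ and $A^{1-q}R^{2q}$. Hence
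Lemma~\ref{lem:epsreg} applies to $\tilde u$ for small $R$, and $w$ is bounded
near $x_0$.

\medskip
\noindent\textbf{Step 2:} Conclusion.

By the Calder\'on--Zygmund theorem \cite[Theorem 9.9]{GT}, we have
$\Gamma*h\in W^{2,m}_{\rm loc}(\R^N)$ for all $m<\infty$ if $h$ is bounded and
has compact support. Let $B\Subset\Omega$ be a ball, and define $u_B$ and $w_B$
by \eqref{potentials}, now with $F=|\nabla u|^{p-2}\nabla u$ and $g=f(x,u)$.

By Step 1, $\Delta u$ is bounded in $B$. Since $u-u_B$ is harmonic in $B$ and
$B$ is arbitrary, $u\in W^{2,m}_{\rm loc}(\Omega)$ for all $m<\infty$. In
particular $u$ and $\nabla u$ are locally bounded in $\Omega$, and so are $F$
and $g$. Since $w-w_B$ is harmonic in $B$, it follows that
$w\in W^{1,m}_{\rm loc}(\Omega)$ for all $m<\infty$. Morrey's embedding gives
the H\"older continuity of $\nabla u$ and $w$.
\end{proof}

\end{document}
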